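# Exact Fractional Time Crystals of Arbitrary Rational Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fractional time crystal responds to a drive of period $T$ with a non-integer multiple $sT/q$ of that period. In earlier Hamiltonian models the fraction labels the dominant frequency, while the true period at finite driving is $sT$. We study atoms bouncing on an oscillating mirror and show that every coprime pair $s,q\ge2$ can be realized. With a harmonic mirror, each $s:q$ resonance opens at order $q$ and contains a stable orbit. With a waveform of at most three tones, the stable orbit has exactly the period $sT/q$ at finite amplitude and contains none of the driving frequencies. We then prove, without few-mode or mean-field approximations, that $N$ attractive bosons on a steep mirror follow these orbits for times $\exp(N^\eta)$, for every $\eta<1/3$.

## I. Introduction

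A crystal has less translational symmetry than the Hamiltonian that produces it. Wilczek proposed that the same could happen in time [1]. It does not happen in equilibrium [2], but a many-body system driven with period $T$ can lock into motion with a longer period $sT$ [3]. Such discrete time crystals have been observed [4].

Matus and Sacha [5] extended the idea to non-integer periods. They considered atoms that bounce twice on a harmonically oscillating mirror during an odd number $s$ of its periods. A mean-field treatment of a Bose–Hubbard model gave symmetry-broken states of period $sT$, which approach the period $sT/2$ as the driving amplitude tends to zero. Higher resonances were suggested as a route to other fractions but were not analyzed. Fractional responses were later found in long-range spin models [6,7] and observed in Rydberg gases [8]. There too the fraction identifies a spectral peak, and Ref. [6] closes by asking which fractions can occur.

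The many-body stability of bouncing atoms is a separate problem. For integer periods it is supported by Bogoliubov, truncated-Wigner and two-mode calculations [9]. Giergiel *et al.* [10] established stability for integer time crystals on a ring, where a rotating frame removes the time dependence exactly. They listed the bouncing system as unproven.

This paper gives three results.

1. **All fractions occur.** A harmonic mirror supports a stable $s:q$ orbit for all coprime $s,q\ge2$.
2. **The fractional period can be exact.** A suitable waveform gives a stable orbit of period exactly $sT/q$ on a whole interval of amplitudes.
3. **The order survives in the full many-body dynamics.** Its lifetime is at least stretched exponential in $N$, on an open set of driving parameters.

Section II treats a single particle, Sec. III the many-body system, and Sec. IV summarizes the results and their limits. The remaining proofs are in two appendices.

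## II. Single-particle system

### A. Hamiltonian and bounce map

In gravitational units and in the laboratory frame,

$$H=\frac{p^2}{2}+z+F\big(z-b(t)\big),\qquad b(t)=\frac{\lambda}{\omega^2}f(\omega t),\tag{1}$$

where $F$ is the mirror potential and $f$ has period $2\pi$. Fix coprime $s,q\ge2$ and put

$$T=2\pi/\omega,\qquad \tau=sT/q,\qquad \alpha=\omega\tau=2\pi s/q .$$

Let $y_0(t)=t(\tau-t)/2$ for $0\le t\le\tau$, extended with period $\tau$. We consider two waveforms,

$$f_A(\varphi)=-\cos\varphi,\qquad f_B(\varphi)=(1-\cos q\varphi)\cos\varphi .\tag{2}$$

The first is that of Ref. [5]. The second also has minimal period $2\pi$, and it contains only the harmonics $1$ and $q\pm1$.

Call an $sT$-periodic orbit *twist-stable* if its stroboscopic map satisfies two conditions:

- The multipliers are $e^{\pm i\vartheta}$, with $\vartheta$ real and $e^{ij\vartheta}\ne1$ for $j=1,\dots,4$.
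- The first Birkhoff coefficient, which gives the dependence of the rotation angle on the action, is nonzero.

These conditions are open, and by Moser's theorem they imply Lyapunov stability [11].

**Theorem 1.** *Let the mirror be a hard wall and let $\lambda>0$ be sufficiently small.*

*(a) For $f_A$ there is a twist-stable orbit of period $sT$, with $q$ bounces per period, within $O(\lambda)$ of a time translate of $y_0$.*

*(b) For $f_B$ the function $y_0$ itself is an orbit, and it is twist-stable.*

*(c) At fixed $\lambda$, both orbits persist and stay twist-stable if the wall is replaced by*

$$F(z)=\frac{F_0}{1+e^{z/\ell}},\qquad F_0>\tau^2/4,\tag{3}$$

*with $\ell$ small. They change by $O(\ell)$.*

For large $s/q$, Marò [12] proved that periodic bouncing orbits exist and that at least one is unstable. Theorem 1 supplies stable ones. We prove (a) and (b) in this section and (c) in Appendix A.

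Let $\varphi_k=\omega t_k$ be the phase of the $k$th bounce, $d_k=\varphi_{k+1}-\varphi_k$ and $f_k=f(\varphi_k)$. For small $\lambda$ the height above the mirror is concave during a flight, so there are no intermediate collisions. The velocities just after and just before the bounce, multiplied by $\omega$, are

$$v_k^+=\frac{d_k}{2}+\lambda\frac{f_{k+1}-f_k}{d_k},\qquad v_k^-=-\frac{d_{k-1}}{2}+\lambda\frac{f_k-f_{k-1}}{d_{k-1}} .$$

Elastic reflection means $v_k^++v_k^-=2\lambda f'(\varphi_k)$. This gives the exact equation

$$d_k-d_{k-1}=\lambda G,\qquad G=4f'(\varphi_k)-2\left[\frac{f_{k+1}-f_k}{d_k}+\frac{f_k-f_{k-1}}{d_{k-1}}\right].\tag{4}$$

The flight has the generating function

$$\mathcal A(\varphi_k,\varphi_{k+1})=\frac{d_k^3}{24}+\frac{\lambda d_k}{2}(f_k+f_{k+1})-\frac{\lambda^2(f_{k+1}-f_k)^2}{2d_k}.$$

Differentiation gives

$$\partial_2\mathcal A(\varphi_{k-1},\varphi_k)+\partial_1\mathcal A(\varphi_k,\varphi_{k+1})=-\tfrac14(v_k^+-v_k^-)(d_k-d_{k-1}-\lambda G).\tag{5}$$

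With $e_k=-\partial_1\mathcal A(\varphi_k,\varphi_{k+1})$, the bounce map $(\varphi_k,e_k)\mapsto(\varphi_{k+1},e_{k+1})$ is therefore analytic and area preserving. At $\lambda=0$ it is $(\varphi,e)\mapsto(\varphi+\sqrt{8e},e)$.

### B. Analysis of resonances of arbitrary order

Insert $\varphi_k=\theta+k\alpha+u(\theta+k\alpha)$ into Eq. (4), with $u=\sum_{j\geq1}\lambda^ju_j$ odd and $2\pi$-periodic. Write $u_\pm=u(\theta\pm\alpha)$ and $\nabla^2u=u_+-2u+u_-$. Then

$$\nabla^2e^{ij\theta}=-D_je^{ij\theta},\qquad D_j=4\sin^2(\pi js/q).$$

The equation $\nabla^2u=\lambda G$ can be solved order by order until $G$ contains a harmonic divisible by $q$. Since $f$ is even, $G$ is odd and has no constant term. At the first obstructed order we remove the nonresonant harmonics and stop. This leaves

$$\nabla^2u-\lambda G=\mu^2\,[V'(\theta)+O(\lambda)],\tag{6}$$

where $V$ has period $2\pi/q$ and $\mu^2$ is a power of $\lambda$. We now compute $V$, writing $\kappa=1/\alpha$.

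**Harmonic mirror.** By induction, $u_j$ contains only harmonics up to $j$. The first possible obstruction is thus at $\mu^2=\lambda^q$, with

$$V(\theta)=\frac{C_{s/q}}{q}\cos q\theta .\tag{7}$$

We must show that $C_{s/q}\neq0$. In the recursion, $\alpha$ enters in two ways. Shifts of $\theta$ multiply Fourier modes by roots of unity, and the denominators are $1/d_k=\kappa/[1+\kappa(u_+-u)]$. Hence $C_{s/q}$ is the value at $\kappa=q/2\pi s$ of a polynomial with algebraic coefficients.

The constant term of this polynomial comes from the standard-map equation $\nabla^2u=4\lambda\sin(\theta+u)$. Its highest harmonics obey the recursion of the semistandard map [13]. Write the coefficient of $e^{ij\theta}$ in $u_j$ as $-i(-2)^j\gamma_j$, and put $\Gamma(X)=\sum_{j<q}\gamma_jX^j$. Comparing coefficients gives

$$D_j\gamma_j=[X^{j-1}]\,e^{\Gamma}\quad(1\le j<q),\qquad C_{s/q}\big|_{\kappa=0}=(-2)^{q+1}[X^{q-1}]\,e^{\Gamma}.$$

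All $D_j$ with $1\le j<q$ are positive, so all $\gamma_j$ are positive and the constant term is nonzero. The number $q/2\pi s$ is transcendental and cannot be a root of the polynomial. Therefore $C_{s/q}\ne0$ for every coprime pair.

**Three-tone mirror.** All harmonics of $f_B$ are $\pm1$ modulo $q$, so the first order is unobstructed:

$$u_1=-\frac{4f'-2\kappa(f_+-f_-)}{D_1}.$$

The term of $G$ linear in $\lambda$ is, with $u$ standing for $u_1$,

$$4f''u-2\kappa(f'_+u_+-f'_-u_-)+2\kappa^2\big[(f_+-f)(u_+-u)+(f-f_-)(u-u_-)\big].$$

Its resonant part is its average $\langle\cdot\rangle$ over the $q$ shifts $\theta\to\theta+k\alpha$. The middle term averages to zero, and summation by parts in the last term gives

$$\mu=\lambda,\qquad V'=-4\big\langle(f''+\kappa^2D_1f)\,u_1\big\rangle .\tag{8}$$

For $q\ge3$, put $w=1-\cos q\theta$. Under the shifts $w$ is invariant, while $\langle\cos^2\theta\rangle=\frac12$ and $\langle\sin\theta\cos\theta\rangle=0$. We obtain

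$$V=\frac4{D_1}\big(w'^2+\chi w^2\big),\qquad \chi=1-2\kappa\sin\alpha+\kappa^2D_1=\Big|1-\frac{e^{i\alpha}-1}{i\alpha}\Big|^2\le4 .\tag{9}$$

Near $\theta=0$,

$$V=\frac{4q^4}{D_1}\Big[\theta^2+\Big(\frac\chi4-\frac{q^2}3\Big)\theta^4+\dots\Big].$$

For $q=2$ we have $f_+=f_-$ and $D_1=4$, so

$$V=2f'^2+8\kappa^2f^2=32\theta^2-\big(\tfrac{320}3-32\kappa^2\big)\theta^4+\dots .$$

The quartic coefficient is negative in both cases. For either waveform, then, $V$ has a minimum $\theta_*$ about which it is even, with $V''(\theta_*)>0$ and $V''''(\theta_*)\ne0$. For $f_B$ we take $\theta_*=0$.

### C. Effective Hamiltonian and stability

Put $\varphi(\theta)=\theta+u(\theta)$ and introduce canonical coordinates $(\theta,I)$ by

$$\varphi=\varphi(\theta),\qquad e=-\partial_1\mathcal A\big(\varphi(\theta),\varphi(\theta+\alpha)\big)+I/\varphi'(\theta).$$

By Eqs. (5) and (6), the bounce map sends

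$$(\theta,0)\mapsto\big(\theta+\alpha,\ -\tfrac\alpha4\mu^2[V'(\theta)+O(\lambda)]\big).$$

Denote image coordinates by a tilde. Area preservation then gives $\partial\tilde I/\partial I=1+O(\mu^2)$ on $I=0$. Comparison with $\lambda=0$ gives $\partial\tilde\theta/\partial I=4/\alpha+O(\lambda)$ and $\partial^2\tilde I/\partial I^2=O(\lambda)$.

Set $I=\alpha\mu J/4$ and note that $\mu\le\lambda$. After $q$ bounces, for bounded $J$ and modulo $2\pi$,

$$(\theta,J)\mapsto(\theta,J)+q\mu\big[(J,-V'(\theta))+O(\lambda)\big].\tag{10}$$

The error bound also holds for derivatives of any fixed order. The effective Hamiltonian is thus

$$H_{\rm eff}=\tfrac12J^2+V(\theta).\tag{11}$$

By the implicit function theorem, the map (10) has a locally unique fixed point within $O(\lambda)$ of $(\theta_*,0)$. Its rotation angle is

$$\vartheta=q\mu\big[\sqrt{V''(\theta_*)}+O(\lambda)\big].\tag{12}$$

This is small and nonzero, so there is no resonance of order at most four.

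It remains to check the twist. Third-order jets of area-preserving maps at a fixed point form a Lie group, whose Lie algebra consists of polynomial Hamiltonians of degrees two to four. The jet of (10) is close to the identity. Its logarithm is $q\mu$ times the quartic Taylor polynomial of $H_{\rm eff}$, with relative error $O(\lambda)$. The first Birkhoff coefficient is therefore

$$q\mu\left[\frac{V''''(\theta_*)}{16V''(\theta_*)}+O(\lambda)\right]\ne0 .$$

The $q$-bounce map and the stroboscopic map are return maps of the same orbit, so they are smoothly conjugate. This proves (a).

For $f_B$, both $f$ and $f'$ vanish at every $k\alpha$. Hence $\varphi_k=k\alpha$ solves Eq. (4) exactly for every $\lambda$, and the corresponding trajectory is $y_0$. Since $u(0)=0$ and $u_1(k\alpha)=0$, this orbit has $\theta=0$ and $J=O(\lambda)$. It is therefore the fixed point found above, which proves (b). ∎

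Two checks are available. Equation (8) also applies to $f_A$ when $q=2$ and gives $C_{s/2}=-2(1-4/\alpha^2)$. Small oscillations then advance by $2\lambda\sqrt{1-4/\alpha^2}$ per bounce. The kinematic Hamiltonian of Ref. [5] gives $2\lambda$, which is the large-$\alpha$ form of this result.

For $f_B$, linearizing Eq. (4) about $y_0$ gives

$$\delta\varphi_{k+1}-2\delta\varphi_k+\delta\varphi_{k-1}=4\lambda q^2\cos(k\alpha)\,\delta\varphi_k .\tag{13}$$

The monodromy trace is $2-256\lambda^2$ for $q=2$ and $2-1944\lambda^2+11664\lambda^3$ for $q=3$. Both agree with Eq. (12).

Equation (13) also shows the mechanism. At each bounce the mirror is at rest at the same height, so all flights are identical. Its acceleration differs from bounce to bounce and averages to zero. The result is alternating-gradient focusing, as in a synchrotron [14]. The resonance width is of order $\lambda$ for every $q$, compared with $\lambda^{q/2}$ for the harmonic mirror.

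The spectrum of $y_0$ consists of multiples of $q\omega/s$. It contains $j\omega$ only if $q$ divides $j$, so it contains none of the frequencies of $f_B$. Periodic equations whose solutions have a period that is not a multiple of the forcing period are known from the work of Massera and others [15]. Here such a solution is stable and breaks the time translation symmetry.

The bandwidth of $f_B$ cannot be reduced. A $\tau$-periodic orbit with one bounce per period has $v^+=-v^-$, so $f$ minus a constant must have $q$ equally spaced double zeros. A nonconstant trigonometric polynomial with this property has degree at least $q$. At degree $q$ it is a multiple of $1-\cos q(\varphi-\varphi_0)$, whose period is $2\pi/q$. Minimal period $2\pi$ thus requires degree at least $q+1$, which $f_B$ attains. In particular, a harmonic mirror cannot give such an orbit.

## III. Many-body system and formation of the fractional time crystal

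### A. Centre of mass and internal motion

We consider $N$ bosons with

$$H_N=\sum_{i=1}^N\Big[\frac{p_i^2}2+z_i+F\big(z_i-b(t)\big)\Big]+g_0\sum_{i<j}\delta(z_i-z_j),\qquad g_0<0 .\tag{14}$$

We assume that $b$ is real analytic and that $F$ is bounded and analytic in a strip around the real axis, as in Eq. (3). Let $y(t)$ be a twist-stable orbit of Eq. (1), and put $\xi=y-b$ and $\Omega=2\pi/(sT)$.

Write $z_i=Z+r_i$ with $\sum_ir_i=0$. Let $h$ be the internal Hamiltonian, made of the relative kinetic energy and the interactions, with its ground-state energy subtracted. We use a known consequence of the Bethe ansatz [16,17]. The ground state of $h$ is nondegenerate and is given by

$$\Phi\propto\exp\Big(-\frac{|g_0|}2\sum_{i<j}|z_i-z_j|\Big),$$

and the rest of the spectrum is $[\Delta,\infty)$, with $\Delta=g_0^2N(N-1)/8$. Weiss and Castin [17] used this gap to control the scattering of a soliton on a static barrier. We use it to control heating.

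Under $|\Phi|^2$, the gaps between neighbouring atoms are independent exponential variables with rates $|g_0|j(N-j)$, $j=1,\dots,N-1$. The $j$th gap enters the ordered vector $r=(r_i)$ with a coefficient vector of length $\sqrt{j(N-j)/N}$. Minkowski's inequality in $L^4$, together with $\sum_j[j(N-j)]^{-1/2}\le\pi$, gives

$$\big\||r|^2\Phi\big\|\le\frac{\sqrt{24}\,\pi^2}{g_0^2N}.\tag{15}$$

Summing the mean gaps shows that the mean diameter of the cloud is at most $2(1+\ln N)/(|g_0|N)$.

Now set $Z=y(t)+\varepsilon x$, with $\varepsilon=N^{-1/2}$, and remove the classical momentum $N\dot y$. The terms linear in $x$ cancel because $\ddot y=-1-F'(\xi)$. The quadratic terms are $-\frac12\partial_x^2+\frac12F''(\xi)x^2$.

Since the orbit is elliptic, this oscillator has an $sT$-periodic basis of Hermite functions $|n,t\rangle$ in which it becomes $\nu\hat n$ [18]. Here $\hat n=a^\dagger a$ and $\nu sT\equiv\pm\vartheta$ modulo $2\pi$. In this basis $x=\varrho(t)a+\varrho^*(t)a^\dagger$, with $\varrho$ periodic and analytic. Up to a scalar, Eq. (14) becomes exactly

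$$K(t)=\nu\hat n+U+h+W,\tag{16}$$

$$U=N\big[F(\xi+\varepsilon x)-F(\xi)-\varepsilon xF'(\xi)-\tfrac12\varepsilon^2x^2F''(\xi)\big],$$

$$W=\sum_i\big[F(\xi+\varepsilon x+r_i)-F(\xi+\varepsilon x)\big].$$

Let $\mathcal S_k(t)$ be the span of the states $|n,t\rangle\otimes\Phi$ with $n\le k$.

### B. Lifetime of the symmetry-broken states

**Theorem 2.** *Let $y$ be twist-stable and let $0<\eta<1/3$. There are constants $C$ and $N_0$ with the following property. If $N\ge N_0$ and $g_0\le-N^{-\eta}$, then every normalized solution of the Schrödinger equation for (14) with $\Psi(t_0)\in\mathcal S_{N^\eta}(t_0)$ satisfies*

$$\operatorname{dist}\big(\Psi(t),\mathcal S_{N^{1/3}}(t)\big)\le CN^{-5/6}\qquad\text{for all }|t-t_0|\le\exp(N^\eta).\tag{17}$$

*At any such time, all $N$ atoms lie within $N^{-1/4}$ of $y(t)$ with probability at least $1-CN^{-1/6}$.*

The coupling condition allows any fixed $g_0<0$, and also couplings that tend to zero slowly. Appendix B proves Eq. (17). The last statement follows from it by Markov's inequality. Indeed, on $\mathcal S_{N^{1/3}}$ we have $\langle(Z-y)^2\rangle\le CN^{-2/3}$, and the mean diameter is at most $CN^{-2/3}\ln N$.

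The idea of the proof is that the twist places the centre-of-mass quasi-energies on a parabola in $n$. Three widely spaced levels on this parabola cannot all be resonant. At every quasi-energy there is then a long stretch of nonresonant levels, through which the state must tunnel in order to escape.

By Theorem 1(c), Theorem 2 applies to every coprime $s,q\ge2$ and to both waveforms. It has the following consequences.

*Symmetry breaking.* No $jT$ with $0<j<s$ is a multiple of $\tau$. The orbits $y(t+jT)$, $j=0,\dots,s-1$, are therefore distinct, and each carries its own long-lived states. The interactions are essential: for $g_0=0$, the density per atom of a condensate evolves independently of $N$.

*Rigidity.* Twist stability survives small changes of $\lambda$ and $\omega$, and small analytic changes of $f$ and $F$. The cloud still makes $q$ bounces in every $s$ driving periods. No Diophantine condition is needed.

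*Preparation.* Release the ground state of a harmonic trap of any fixed frequency $\omega_0$ at a turning point of $y$, as proposed in Ref. [19]. Its centre-of-mass factor is an $N$-independent Gaussian in $x$. By the variational principle, its internal factor has weight at most $\omega_0^2\langle\Phi||r|^2|\Phi\rangle/2\Delta\to0$ outside $\Phi$. The state is thus within $o(1)$ of $\mathcal S_{N^\eta}$, and by unitarity Theorem 2 holds for it with error $o(1)$.

### C. Exact fractional period

**Corollary.** *Take the waveform $f_B$, a fixed sufficiently small $\lambda>0$, any fixed $g_0<0$, and $0<\eta<1/3$. There are mirror widths $\ell_N\to0$ such that, for the states of Theorem 2, the density per atom converges weakly to*

$$\delta\big(z-y_0(t)\big),$$

*uniformly for $|t-t_0|\le\exp(N^\eta)$. The limit has minimal period exactly $sT/q$.*

*Proof.* Choose admissible widths $\ell^{(j)}\to0$. Choose increasing $N_j$ such that, for the width $\ell^{(j)}$ and all $N\ge N_j$, Theorem 2 holds with failure probability at most $1/j$. Put $\ell_N=\ell^{(j)}$ for $N_j\le N<N_{j+1}$. The claim follows because $\sup_t|y-y_0|=O(\ell_N)$. ∎

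The amplitude $\lambda$ stays fixed in this limit. Exactness is a property of the density and cannot hold for the wave function at finite $N$ and $\ell$. To see this, suppose that $\Psi(t+\tau)=e^{i\gamma(t)}\Psi(t)$ for all $t$. Subtracting the two Schrödinger equations shows that

$$\sum_i\big[F(z_i-b(t+\tau))-F(z_i-b(t))\big]$$

is constant on a set of configurations of positive measure. For the mirror (3) this function is analytic and vanishes as all $z_i\to\infty$, so it vanishes identically. Then $b(t+\tau)=b(t)$, which would make $T/q$ a period of the drive.

## IV. Summary and conclusions

Atoms bouncing on an oscillating mirror form fractional time crystals with period ratio $s/q$ for all coprime $s,q\ge2$. A harmonic drive already produces every such ratio. The waveform $(1-\cos q\omega t)\cos\omega t$ makes the fractional period exact at finite amplitude and has the lowest bandwidth that can do so. In the untruncated many-body dynamics the order lasts at least $\exp(N^\eta)$ for every $\eta<1/3$.

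The results have three limits.

- Theorem 2 concerns a tightly bound one-dimensional soliton. It does not cover the scaling $g_0N=\text{const}$ used in Ref. [5].
- The mirror width is fixed before $N$ is taken large, and the hard wall is reached only along the sequence in the Corollary. We have not estimated $N_0$, and we do not claim that the exponent $1/3$ is optimal.
- The period $sT/q$ is exact in the limit of the Corollary, for all $\omega$, all small $\lambda$ and all $g_0<0$, but only for suitably shaped waveforms. A small generic distortion keeps the ratio $s/q$ and the lifetime bound, and restores $sT$ as the strict period.

## Appendix A: Steep mirror

We prove Theorem 1(c) by the usual boundary-layer argument for steep potentials [20]. The height $\xi=z-b$ obeys $\ddot\xi=-(1+\ddot b)-F'(\xi)$. Put $E=\dot\xi^2/2+F(\xi)$. Near the orbit, the impact energies are close to $\tau^2/8<F_0$.

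Fix a small height $\xi_1>0$, and fix $X$ such that $F_0/(1+e^X)$ is less than half of these energies. We split the motion into three regions.

For $\xi\ge\xi_1$, the mirror force and its derivatives are exponentially small in $1/\ell$.

For $\ell X\le\xi\le\xi_1$, use $\xi$ as the independent variable:

$$\frac{dt}{d\xi}=\pm\frac1{\sqrt{2(E-F)}},\qquad\frac{dE}{d\xi}=-(1+\ddot b).$$

The right-hand sides and their derivatives in $(t,E)$ are uniformly bounded. They differ from their hard-wall values by $O(F(\xi))$, and $\int_0^\infty F\,d\xi=O(\ell)$. By Grönwall's inequality, the transfer maps differ by $O(\ell)$ in $C^3$.

For $\xi\le\ell X$, rescale $\xi$ and the elapsed time by $\ell$. The equation becomes an $O(\ell)$ perturbation of an autonomous one. The solutions of that equation return transversally to $X$, in bounded rescaled time and with unchanged energy. The passage map in $(t,E)$ is therefore the identity plus $O(\ell)$ in $C^3$.

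Composing finitely many such maps shows that the stroboscopic map, started during a flight, is $O(\ell)$-close in $C^3$ to that of the hard wall. The fixed point persists because $1$ is not a multiplier. Twist stability is an open condition on its third-order jet, so it persists too. ∎

## Appendix B: Proof of the lifetime bound

The tools are the quantum Birkhoff normal form [21], the extended Floquet space [22], Combes–Thomas estimates [23], and a three-point argument of the kind Jarník used for lattice points on convex curves [24]. Related semiclassical and Nekhoroshev-type estimates, for a fixed number of degrees of freedom, appear in Refs. [21,25].

Take $t_0=0$. Fix $\eta<\eta'<1/3$, and put $L=\lfloor N^{\eta'}\rfloor$ and $t_*=\exp(N^\eta)$. The constants $c,C>0$ do not depend on $N$ or $g_0$. A quantity is *negligible* if it is $O(e^{-cL})$. It stays negligible when multiplied by fixed powers of $N$ and $t_*$.

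Let $P_k$ project on $n\le k$ and let $\Pi$ project on $\Phi$. The hypothesis on $g_0$ gives

$$|g_0|L\to\infty,\qquad g_0^2N\to\infty,\qquad\Delta\ge N^{4/3}/16 .\tag{B1}$$

### 1. Cutoff and norms

Define $\tilde K$ on the range of $P_{10L}$ by replacing $x$ with $\tilde x=P_{10L}xP_{10L}$ in Eq. (16). The powers $x^j$ and $\tilde x^j$ agree on the range of $P_{9L}$ for $j\le L$. Taylor's formula of order $L$, with $\|x^LP_{9L}\|\le(C\sqrt L)^L$, gives

$$\|(K-\tilde K)P_{9L}\|\le CN(C\varepsilon\sqrt L)^L,\qquad\|(K-\tilde K)P_{10L}\|\le CN .\tag{B2}$$

The first bound is negligible. The second holds because $F$ is bounded.

Write a periodic operator as $A(t)=\sum_{k,l}A_{kl}e^{il\Omega t}$, where $A_{kl}$ raises $n$ by $k$. Define

$$\|A\|_\sigma=\sum_{k,l}e^{\sigma(|k|+|l|)}\|A_{kl}\| .$$

This norm is submultiplicative. Choose $\sigma>0$ so small that $\xi$ and $\varrho$ are analytic for $|\operatorname{Im}t|\le2\sigma/\Omega$, with $\xi$ staying well inside the strip of $F$. Then $\|\tilde x\|_\sigma\le C\sqrt L$.

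Expand $W$ in powers of $\varepsilon\tilde x$. Since $\sum_i r_i=0$, Cauchy's estimates bound the coefficients by

$$\frac1{j!}\Big|\sum_i\big[F^{(j)}(\xi+r_i)-F^{(j)}(\xi)\big]\Big|\le C^{j+1}\min(N,|r|^2).$$

Together with Eq. (15), this gives

$$\|W\|_\sigma\le CN,\qquad\|W\Pi\|_\sigma=\|\Pi W\|_\sigma\le\frac C{g_0^2N}.\tag{B3}$$

### 2. Normal form

We have $U=\sum_{j\ge1}\varepsilon^jU_j$, with $U_j=F^{(j+2)}(\xi)x^{j+2}/(j+2)!$. First work with formal series and no cutoff.

A monomial $a^{\dagger k}a^le^{im\Omega t}$ can be removed by a unitary transformation if $(k-l)\nu+m\Omega\ne0$. For $|k-l|\le4$, twist stability keeps these divisors away from zero, except when $k=l$ and $m=0$. Hence there is an anti-Hermitian $S=\varepsilon S_1+\varepsilon^2S_2$, with $S_1$ cubic, $S_2$ quartic and analytic periodic coefficients, such that

$$e^S(\nu\hat n+U)e^{-S}+i(\partial_te^S)e^{-S}=d(\hat n)+\sum_{j\ge3}\varepsilon^jR_j,\tag{B4}$$

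$$d(n)=\nu n+\varepsilon^2(\beta n^2+\beta'n).$$

A constant has been dropped. A commutator lowers the total degree by at least two, so $R_j$ has degree at most $j+2$. Its top-degree part is the Poisson bracket, so $\beta$ is the classical Birkhoff coefficient per unit time. Thus $\beta\ne0$.

Now replace $S$ by $P_{10L}SP_{10L}$ and $x$ by $\tilde x$. Regard $\varepsilon$ temporarily as a complex variable, with $L$ fixed. For $|\varepsilon|\le L^{-3/2}$, the left side of (B4) is analytic, with $\sigma$-norm at most $CL$. Its Taylor tail from order $j_0$ is therefore at most $CL(\varepsilon L^{3/2})^{j_0}$.

At $\varepsilon=N^{-1/2}$, the quantity $\varepsilon L^{3/2}$ decays as a power of $N$. For a large fixed $j_0$ the tail is thus below $\varepsilon^3$. The terms of order less than $j_0$ do not reach the cutoff when they act on $n\le9L$, so there they equal those of (B4).

Consequently $e^S$ transforms $\tilde K$ into

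$$K'=d(\hat n)+h+R+W',\qquad\|R\|_\sigma\le CL,\qquad\|P_{9L}R\|_\sigma\le C\varepsilon^3L^{5/2}.\tag{B5}$$

Here $W'=e^SWe^{-S}$. It obeys (B3), because $\|e^{\pm S}\|_\sigma\le2$ and $S$ commutes with $\Pi$.

### 3. A barrier at every quasi-energy

Put $\delta=|\beta|\varepsilon^2L^2/2$.

**Lemma.** *For large $N$ and every real $E$, there is $n_0\in\{2L,4L,6L\}$ such that $|d(n)+m\Omega-E|\ge\delta$ for all $n\in[n_0,n_0+L]$ and all integers $m$.*

*Proof.* Otherwise choose violating values $n_1<n_2<n_3$, one in each interval. They satisfy the identity

$$(n_3-n_2)d(n_1)-(n_3-n_1)d(n_2)+(n_2-n_1)d(n_3)=\varepsilon^2\beta(n_2-n_1)(n_3-n_2)(n_3-n_1).$$

The coefficients on the left are integers that sum to zero. The left side is therefore at distance less than $2\delta(n_3-n_1)$ from $\Omega\mathbb Z$. The modulus of the right side is at least $2\delta(n_3-n_1)$, and it is $O(L^3/N)=o(1)$. For large $N$ the nearest point of $\Omega\mathbb Z$ is $0$, which is a contradiction. ∎

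We also need a barrier in the Fourier index $m$. Since $|d(n)|\le CL$ for $n\le10L$, the values of $m$ with $|d(n)+m\Omega-E|<1$ for some such $n$ lie in an interval of length $AL$. Here $A$ is a fixed integer. For one of $m_0=L$ and $m_0=(A+3)L$, no such $m$ has $|m|\in[m_0,m_0+L]$.

Define

$$\rho(n,m)=\max(n-n_0,\ |m|-m_0),\qquad B=\{0\le\rho\le L\}.$$

On $B$ we have $|d(n)+m\Omega-E|\ge\delta$ and $n\le7L$.

### 4. Tunneling estimate

Let $\mathcal K$ be the Floquet operator $K'-i\partial_t$, compressed to Fourier indices $|m|\le M=(A+5)L$:

$$\mathcal K=\mathcal D+h+R+W',\qquad\mathcal D=d(\hat n)+m\Omega .$$

By (B3) and (B5), $\|\mathcal K-h\|\le CN$ and $\|(\mathcal K-h)\Pi\|\le CL$. The blocks that couple $\Pi$ to $1-\Pi$ are $o(1)$. The spectrum of $\mathcal K$ therefore lies in $[-CL,CL]\cup[\Delta/2,\infty)$.

Let $Q$ project on the lower part. On the range of $1-\Pi$, the compression of $\mathcal K$ is at least $\Delta/2$. This and $\|\mathcal K\Pi\|+\|\mathcal KQ\|\le CL$ give

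$$\|(1-Q)\Pi\|+\|(1-\Pi)Q\|\le CL/\Delta .\tag{B6}$$

Let $\psi_0$ be the initial state, and let $v$ be the vector $P_{2L-1}e^{S(0)}\psi_0$ placed at $m=0$. The part of $e^{S(0)}\psi_0$ that is cut off is negligible. Also $\Pi v=v$, and $\rho<0$ on the support of $v$.

Take $\zeta$ outside the spectrum with $|\zeta|\le CL$. Construct $B$ for $E=\operatorname{Re}\zeta$, and put $\psi=(\mathcal K-\zeta)^{-1}v$. Define the weight

$$\Lambda=\exp\big[\sigma\max\big(0,\min(\rho,L-\rho)\big)\big].$$

It equals one outside $B$. Since $\rho$ is 1-Lipschitz, $\|\Lambda Y\Lambda^{-1}\|\le\|Y\|_\sigma$ for every periodic operator $Y$.

On $B$ the source $v$ vanishes, so $(\mathcal D+h-\zeta)\Lambda\psi=-\Lambda(R+W')\psi$ there. We invert $\mathcal D+h-\zeta$ separately on the ranges of $\Pi$ and $1-\Pi$:

$$\|1_B\Lambda\psi\|\le\left[\frac{\|P_{9L}R\|_\sigma+\|\Pi W'\|_\sigma}{\delta}+\frac{2\|R+W'\|_\sigma}{\Delta}\right]\|\Lambda\psi\| .$$

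The bracket is at most

$$C\left[\varepsilon\sqrt L+\frac1{g_0^2L^2}+\frac1{g_0^2N}\right],$$

which tends to zero by (B1). Since $\|\Lambda\psi\|\le\|1_B\Lambda\psi\|+\|\psi\|$, we obtain $\|\Lambda\psi\|\le2\|\psi\|$ for large $N$.

Let $\Theta$ project on $\rho>L/2$. Then

$$(\mathcal K-\zeta)\Theta\psi=[R+W',\Theta]\psi .$$

A transition from a site $\rho$ across the level $L/2$ needs $|k|+|l|\ge|\rho-L/2|$. At that site $\Lambda\ge e^{\sigma(L/2-|\rho-L/2|)}$. Hence

$$\|[R+W',\Theta]\Lambda^{-1}\|\le CNe^{-\sigma L/2}.$$

The region $\mathcal O=\{n>7L\}\cup\{|m|>M-L\}$ lies in $\rho>L$ for every $E$. Therefore

$$\|1_{\mathcal O}(\mathcal K-\zeta)^{-1}v\|\le\frac{CNe^{-\sigma L/2}}{\operatorname{dist}(\zeta,\operatorname{spec}\mathcal K)^2}.\tag{B7}$$

Now express $v(t)=e^{-it\mathcal K}Qv$ as a Cauchy integral. Use a rectangle that encloses the lower part of the spectrum at distance at least $1/t_*$, with horizontal sides $\operatorname{Im}\zeta=\pm1/t_*$. For $|t|\le t_*$ we have $|e^{-it\zeta}|\le e$ on this contour. By (B7), $\|1_{\mathcal O}v(t)\|$ is negligible.

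### 5. Return to physical time

Put

$$\psi'(t)=\sum_{|m|\le M}e^{im\Omega t}v_m(t),\qquad\tilde\psi(t)=e^{-S(t)}\psi'(t).$$

The residual $(i\partial_t-K')\psi'$ consists only of the components that $R+W'$ carries beyond $|m|=M$. Those coming from $|m|>M-L$ are negligible by Step 4. The others require a Fourier shift larger than $L$, and are negligible because $\|R+W'\|_\sigma\le CN$.

Similarly, $(1-P_{9L})\tilde\psi$ is negligible, by Step 4 and $\|e^{-S}\|_\sigma\le2$. Equation (B2) then shows that $(i\partial_t-K)\tilde\psi$ is negligible for the full operator (16).

The sum over $m$ has norm at most $\sqrt{2M+1}$. By (B6),

$$\|\tilde\psi(0)-\psi_0\|+\|(1-\Pi)\tilde\psi(t)\|\le CL^{3/2}/\Delta+O(e^{-cL})\le CN^{-5/6}.$$

By Duhamel's formula, the exact solution stays within $CN^{-5/6}$ of $\tilde\psi(t)$ for $|t|\le t_*$. Finally, $\Pi\tilde\psi(t)\in\mathcal S_{10L}(t)$, and $10L\le N^{1/3}$ for large $N$. This proves Eq. (17). ∎
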